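\documentclass{amsart}
\usepackage{amssymb}

\def \Z {\mathbb{Z}}
\def \R {\mathbb{R}}
\def \E {\mathbb{E}}
\def \PP {\mathcal{P}}
\def \VV {\mathcal{V}}
\def \eps {\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem {theorem}{Theorem}
\newtheorem {lemma}    [theorem]{Lemma}
\newtheorem {corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}   {Example}
\newtheorem*{remark}    {Remark}
\newtheorem*{remarks}   {Remarks}
\newtheorem*{acknowledgements}{Acknowledgements}

\begin{document}

\title{Minimal DFAs for Testing Primality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of the Problem}

Students of automata theory usually meet two facts about base-$b$ numerals: the multiples of a fixed integer $k$ form a regular language, and the primes do not \cite{MP,HS}. Alexeev \cite{Alexeev} made the first fact quantitative by finding the size of the minimal deterministic finite automaton (DFA) for every $b$ and $k$. To make the second fact quantitative, one bounds the length of the input and asks: ``how many states are needed to recognize the primes with at most $n$ digits?''

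Let $f_b(n)$ be the least number of states of a DFA that decides primality correctly on all base-$b$ strings of length at most $n$, leading zeros allowed. Unless we say otherwise, either reading direction may be used. The obvious automaton stores every digit it has read and has about $b^n$ states. The problem is to find out how much it can afford to forget.

One may also let the machine choose which digit to read next. A \textit{read-once branching program} is an acyclic directed graph with one source, an accepting sink, and a rejecting sink. Each non-sink node is labeled by one of the $n$ digit positions and has an outgoing edge for each value of that digit. No position may occur twice on a path. Let $g_b(n)$ be the least number of nodes of such a program that decides primality for $0\le x<b^n$. This model includes ordered binary decision diagrams (OBDDs) in every variable order.

The function $f_b$ is known as the \textit{automaticity} of the primes. Shallit \cite{Shallit} proved that $f_b(n)\gg b^{n/43}$. The best bounds to date are those of Dubbe \cite{Dubbe}, who reads the least significant digit first and obtains
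$$ \frac{b^n}{n^{c\log n\log\log n}}\ll f_b(n)\ll\frac{b^n}{n\log\log n}. $$
We know of no comparable bound for $g_b$. Even among explicit Boolean functions designed to be hard for read-once programs, the record lower bound stood at $2^{n-O(\log^2n)}$ from 1999 \cite{ABCR} until 2023, when Li \cite{Li} reached $2^{n-O(\log n)}$ with a new construction of extractors.

This paper shows that $f_b(n)$ and $g_b(n)$ are both $b^n/n^{\Theta(1)}$. Thus primality itself is, up to a polynomial factor, as hard for these machines as any function can be.

\section{Interesting Patterns}

If several prefixes lead to the same state, then the same suffixes complete them to primes. This gives sets of integers $A$ and $B$ for which every element of $A+B$ is prime.

\begin{example}
Take $b=10$ and $n=3$. The prefixes $10$, $19$, and $82$ are completed to primes by the same last digits, so we may take $A=\{100,190,820\}$ and $B=\{1,3,7,9\}$.
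\begin{center}
\begin{tabular}{|r|c|c|c|c|}
\hline
$p$          & 3    & 7          & 11         & 13         \\ \hline
$B\bmod p$   & 0, 1 & 0, 1, 2, 3 & 1, 3, 7, 9 & 1, 3, 7, 9 \\ \hline
$-A\bmod p$  & 2    & 5, 6       & 5, 8, 10   & 4, 5, 12   \\ \hline
\end{tabular}
\end{center}
The two entries in each column must be disjoint, since no $a+h$ is divisible by $p$.
\end{example}

\begin{example}
Longer suffixes leave less room. Let $B=\{1,3,7,9,13,\ldots,99\}$ consist of the $21$ values $0\le h<100$ for which $100+h$ is prime.
\begin{center}
\begin{tabular}{|r|c|c|c|c|c|c|}
\hline
$p$                    & 3 & 7 & 11 & 13 & 17   & 19 \\ \hline
classes missed by $B$  & 2 & 5 & 10 & 4  & 2, 4 & 14 \\ \hline
$-100\bmod p$          & 2 & 5 & 10 & 4  & 2    & 14 \\ \hline
\end{tabular}
\end{center}
The pattern $B$ reveals its own location modulo $3\cdot7\cdot11\cdot13\cdot19=57057$.
\end{example}

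These examples suggest that a pattern of length polynomial in $n$ should reveal an $n$-digit location completely. Two obstacles stand in the way of a proof. No known theorem places a prime in nearly every residue class of so short an interval. Also, a branching program may leave any set of positions for last, and the choice may depend on the input, so the suffixes need not form an interval at all.

\section{Main Result}

Throughout, $b\ge2$ is fixed, $n$ is sufficiently large, and
$$ N=b^n,\qquad \ell=\log n. $$
Logarithms are natural, and constants implied by $\ll$ and $O$ may depend on $b$. A \textit{machine} is a DFA or a read-once branching program. Its \textit{size} is its number of states or nodes.

\begin{theorem}
\label{main}
For every base $b$,
$$ \frac{b^n}{n^3(\log n)^{32}}\ll f_b(n)\ll\frac{b^n\log n}{n^2}
\qquad\text{and}\qquad
\frac{b^n}{n^7(\log n)^{68}}\ll g_b(n)\ll\frac{b^n\log n}{n^2}. $$
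\end{theorem}

The lower bounds come from a statement about divisibility: a small machine that accepts many primes must also accept many multiples of small primes.

\begin{theorem}
\label{inequality}
Let $X\subseteq[0,N)$ be the set of integers whose $n$-digit strings are accepted by a machine of size $s$. Put $P=n\ell^{14}$ if the machine is a DFA, and $P=n^3\ell^{32}$ if it is a read-once branching program. Let $\pi(X)$ count the primes in $X$, and let $\kappa(X)$ count the elements of $X$ that are divisible by a prime in $(P,2P]$. Then
$$ \pi(X)\ll sP^2\ell^4+\ell^2\kappa(X)+\frac{N}{n\ell}. $$
\end{theorem}

Both theorems are unconditional. They place the power of $n$ saved by the minimal DFA between $2$ and $3$, and we have not been able to close this gap unconditionally. It does close under the Hardy--Littlewood conjecture, in the following uniform form: for fixed $k$ and $C$, uniformly for $k$-element sets $\mathcal H$ of integers in $[0,(\log x)^3]$,
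\begin{equation}
\tag{HL}
\#\{1\le a\le x: a+h\text{ is prime for all }h\in\mathcal H\}
=\mathfrak S(\mathcal H)\int_2^x\frac{du}{\log^ku}+O\Big(\frac{x}{\log^Cx}\Big).
\end{equation}
Here $\mathfrak S(\mathcal H)=\prod_q(1-|\mathcal H\bmod q|/q)(1-1/q)^{-k}$, with the product over primes.

\begin{theorem}
\label{conditional}
If \textup{(HL)} holds and the most significant digit is read first, then $f_b(n)=b^n/n^{2+o(1)}$.
\end{theorem}

\begin{remarks}
The exponents of $\log n$ have not been optimized.

The lower bounds of Theorem~\ref{main} are a special case of Corollary~\ref{approximate}. The upper bounds are Lemma~\ref{upper}.
\end{remarks}

\section{Corollaries to the Main Result}

\begin{corollary}
\label{approximate}
Fix $\delta>0$. The lower bounds of Theorem~\ref{main} hold, with constants depending on $\delta$, for every machine that accepts at least a fraction $\delta$ of the primes below $N$ and at most $N/(n\ell^3)$ of the composite numbers below $N$.
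\end{corollary}
\begin{proof}
We have $\pi(X)\gg\delta N/n$ and $\kappa(X)\le N/(n\ell^3)+O(P)$. The last two terms in Theorem~\ref{inequality} are therefore $o(N/n)$, and $s\gg\delta N/(nP^2\ell^4)$.
\end{proof}

\begin{remark}
In particular, the convention about leading zeros does not matter. The bounds also apply to the Fermat test $2^{x-1}\equiv1\pmod x$, which only $O(N/n^2)$ composite numbers below $N$ pass \cite{Erdos}.
\end{remark}

\begin{corollary}
Let $k$ be the product of the primes up to $2n\ell^{14}$. A DFA that decides whether $\gcd(x,k)=1$ on $n$-digit inputs has $\gg N/(n^3\ell^{32})$ states. If $k$ is instead the product of the primes up to $n^4$, a read-once branching program for this task has $\gg N/(n^7\ell^{68})$ nodes.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{inequality} with $\kappa(X)=0$ and $\pi(X)\gg N/n$.
\end{proof}

\begin{remark}
The first range of primes is nearly the shortest possible. The product of the primes up to $(1-\eps)\log N$ is $k=N^{1-\eps+o(1)}$, and a machine that tracks its position and its residue modulo $k$ has only $N^{1-\eps+o(1)}$ states.
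\end{remark}

\begin{corollary}
A deterministic algorithm that decides primality of an $n$-bit integer, inspecting each bit at most once in an adaptively chosen order, needs at least $n-(7+o(1))\log_2n$ bits of memory.
\end{corollary}
\begin{proof}
If the whole configuration of the algorithm fits in $M$ bits, then its reachable configurations at the moments of inspection give a read-once branching program with at most $2^M+2$ nodes.
\end{proof}

\section{Proof of the Main Result}

Besides the prime number theorem and Mertens' estimates, we use four published results. The last is needed only for Theorem~\ref{conditional}. The letters $p$ and $q$ denote primes, and $\varphi$ is Euler's function.

\begin{itemize}
\item \textit{The sieve bound for prime pairs} \cite[Chapter 3]{MVbook}. Uniformly for integers $d\ge1$, the number of primes $p\le x$ with $p+d$ prime is $\ll (d/\varphi(d))\,x/\log^2x$.

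\item \textit{The large sieve}, in dual form \cite{Montgomery}. If the real numbers $\alpha_j$ are pairwise at least $\eta$ apart modulo $1$, then for all complex $c_j$,
$$ \sum_{h=0}^{H-1}\Big|\sum_jc_je^{2\pi ih\alpha_j}\Big|^2\le(H+\eta^{-1})\sum_j|c_j|^2. $$

\item \textit{The matrix Chernoff bound} \cite[Theorem 1.1]{Tropp}. Let $W$ be a sum of independent random positive semidefinite $\Delta\times\Delta$ matrices, each of operator norm at most $1$. If $\|\E W\|\le\mu\le\lambda$, then $\Pr(\|W\|\ge\lambda)\le\Delta(e\mu/\lambda)^\lambda$.

\item \textit{Moments of reduced residues} \cite{MV}. Let $Z$ count the integers coprime to $R$ among $a+1,\ldots,a+M$, with $a$ uniform modulo $R$, and let $\mu=M\varphi(R)/R$. For fixed even $k$, we have $\E(Z-\mu)^k\ll_k\mu^{k/2}+\mu$.
\end{itemize}

We start with the upper bounds.

\begin{lemma}
\label{upper}
Both $f_b(n)$ and $g_b(n)$ are $O(N\ell/n^2)$.
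\end{lemma}
\begin{proof}
Let $L$ be the language of strings of length at most $n$ that represent primes. For $|w|\le n$, put $L_w=\{v: wv\in L\}$. The distinct pairs $(|w|,L_w)$, together with a dead state, form a DFA for $L$. They also form a read-once program, whose sinks are the pairs with $|w|=n$. It remains to count them. Put $k=\lfloor n/(10\ell)\rfloor$ and write $|w|=n-j$.

There are at most $2N/(nk)$ strings $w$ with $b^j>nk$. Suppose from now on that $b^j\le nk$. Then $j\ll\ell$, and there are at most $2n^2$ strings of length at most $j$. For each $j$, the number of sets $L_w$ with at most $k$ elements is thus at most $(2n^2+1)^k\le e^{3n/10}\le\sqrt N$.

Now suppose $|L_w|>k$, and let $c_i(w)$ count the strings of length $j-i$ in $L_w$. Some $i$ with $0\le i\le j$ satisfies $c_i(w)>k/(2(i+1)^2)\ge2$. Two primes counted by the same $c_i(w)$ are less than $b^{n-i}$. Depending on the reading direction, they differ by $d$ or by $db^{n-j}$, where $0<d<b^{j-i}$. Multiplying $d$ by a power of $b$ increases $d/\varphi(d)$ by a factor of at most $b/\varphi(b)$, and $\sum_{d\le x}d/\varphi(d)\ll x$. So the bound for prime pairs gives
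$$ \sum_{|w|=n-j}c_i(w)\big(c_i(w)-1\big)\ll\frac{b^{j-i}\,b^{n-i}}{n^2}. $$
The number of strings of length $n-j$ with $|L_w|>k$ is therefore
$$ \ll\sum_{i\ge0}\frac{(i+1)^4}{k^2}\cdot\frac{Nb^{j-2i}}{n^2}\ll\frac{Nb^j}{n^2k^2}. $$
Summing over $j$ gives $O(N/(nk))$. In total there are $O(N/(nk)+n\sqrt N)$ pairs.
\end{proof}

We turn to Theorem~\ref{inequality} and treat the two kinds of machine together. Let $H=b^t$ be the least power of $b$ with $H\ge Pn^2\ell^5$, so that $H\le n^6$ and $t\ll\ell$. Put
$$ \tau=\frac1{n\ell^{12}},\qquad r=\lceil\ell^3\rceil,\qquad y=\exp(\ell^5),\qquad z=\exp(n/\ell^6). $$
Let $S$ be the set of integers divisible by no prime in $(y,z]$. It contains every prime greater than $z$, and its density is
$$ \theta=\prod_{y<q\le z}\Big(1-\frac1q\Big)\sim\frac{\ell^{11}}n. $$

We will cut the inputs into sumsets (Lemma~\ref{pieces}) and express divisibility by primes near $P$ as an inner product. The resulting quadratic form may have large eigenvalues, but a typical prefix barely feels them (Lemma~\ref{spectrum}). The set $S$ then samples this form much as a random set would (Lemmas~\ref{independence} and~\ref{sampling}), which removes any need to locate primes in short intervals.

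\begin{definition}
A \textit{box} is a set $D=\{\sum_{j\in J}d_jb^j: 0\le d_j<b\}$, where $J$ is a set of $t$ digit positions. When the machine is a DFA, we allow only the box whose positions are the last $t$ to be read; it is an arithmetic progression whose difference is a power of $b$. In both cases there are at most $n^t$ boxes, each with $H$ elements.
\end{definition}

\begin{lemma}
\label{pieces}
The integers in $[0,N)$ can be partitioned into at most $bs$ pieces of the form $A+D$. Here $D$ is a box, which may depend on the piece, the elements of $A$ have digit zero at the positions of $D$, and $X\cap(A+D)=A+B$ for some $B\subseteq D$.
\end{lemma}
\begin{proof}
For a DFA, group the inputs by the state reached after $n-t$ digits.

For a branching program, let $J(\alpha)$ be the set of positions that label nodes reachable from the node $\alpha$, including $\alpha$ itself. If this set has at most $t$ elements at the source, a single piece suffices. Otherwise, since $J(\alpha)$ shrinks to the empty set along each path, every input crosses exactly one edge $\alpha\to\beta$ with $|J(\alpha)|>t\ge|J(\beta)|$. Group the inputs by this edge.

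Let $j$ be the label of $\alpha$. As $j\notin J(\beta)$, we may choose a set $J$ of size $t$ with $J(\beta)\subseteq J\subseteq J(\alpha)\setminus\{j\}$. By the read-once condition, no position in $J$ is read before the edge is crossed. Hence whether an input crosses the edge depends only on its digits outside $J$. If it does cross, its acceptance depends only on its digits in $J$.
\end{proof}

Fix a box $D$. The objects defined next depend on $D$ and $P$, but not on the individual machine. Let $\PP$ be the set of primes $p\in(P,2P]$ such that no residue class modulo $p$ contains more than $H/\sqrt n$ elements of $D$. We claim that
\begin{equation}
\label{m}
m:=|\PP|\asymp P/\ell.
\end{equation}
For a DFA, each class contains at most $H/p+1$ elements, so no prime is excluded. In general, a nonzero integer of absolute value less than $N$ has $O(n/\ell)$ prime factors greater than $P$. An excluded prime divides $h-h'$ for at least $H^2/(2n)$ ordered pairs of distinct $h,h'\in D$, so only $O(n^2/\ell)$ primes are excluded. For a branching program this is $o(P/\ell)$, and \eqref{m} follows.

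\begin{definition}
Let $\VV$ be the orthogonal direct sum of the spaces $\R^{\Z_p}$ over $p\in\PP$. Its dimension $\Delta$ is at most $4P^2\le n^7$. For an integer $x$, let $\Phi_p(x)\in\R^{\Z_p}\subseteq\VV$ be the vector whose coordinate at $c\in\Z_p$ is $\sqrt{p/m}\,(1_{c\equiv x}-1/p)$. Put $\Phi(x)=\sum_{p\in\PP}\Phi_p(x)$.
\end{definition}

Direct calculation gives
\begin{equation}
\label{inner}
\ip{\Phi_p(x)}{\Phi(x')}=\frac{p\,1_{p\mid x-x'}-1}{m},\qquad
\ip{\Phi(x)}{\Phi(x')}=-1+\frac1m\sum_{\substack{p\in\PP\\ p\mid x-x'}}p.
\end{equation}
In particular, $\|\Phi(x)\|^2$ has a constant value $\gamma\le2P$. By \eqref{m} and the count of prime factors above,
\begin{equation}
\label{offdiagonal}
|\ip{\Phi(x)}{\Phi(x')}|\ll n\qquad\text{whenever }0<|x-x'|<N.
\end{equation}
Define the positive semidefinite matrix
$$ T=\frac1H\sum_{h\in D}\Phi(h)\Phi(h)^{\mathsf T}, $$
and obtain $T_+$ from $T$ by replacing each eigenvalue that is at most $\tau$ by zero. In the semidefinite order, $0\preceq T_+\preceq T\preceq T_++\tau I$.

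\begin{lemma}
\label{spectrum}
For all but $O(3^{-r}N)$ integers $a\in[0,N)$,
\begin{equation}
\label{star}
\tag{$*$}
\ip{\Phi(-a)}{T_+\Phi(-a)}\le40\,\ell^{-12}.
\end{equation}
\end{lemma}
\begin{proof}
For a DFA we show that $T_+=0$. Given $v\in\VV$, Fourier expansion and Parseval's identity on each $\Z_p$ yield
$$ \ip v{\Phi(h)}=\sum_{p\in\PP}\sum_{j=1}^{p-1}c_{p,j}\,e^{2\pi ijh/p},
\qquad\sum_{p,j}|c_{p,j}|^2\le\frac{\|v\|^2}m. $$
The fractions $j/p$ are at least $1/(4P^2)$ apart modulo $1$, and multiplication by the common difference of $D$ permutes them. Since $H\ge4P^2$, the large sieve gives $\ip v{Tv}\le2\|v\|^2/m$. As $m\asymp n\ell^{13}$, every eigenvalue of $T$ is less than $\tau$.

For a branching program, we first bound the trace of $T_+$. The nonzero eigenvalues of $T$ are those of the matrix $H^{-1}\big(\ip{\Phi(h)}{\Phi(h')}\big)_{h,h'\in D}$. Write this matrix as $(\gamma/H)I+U$. By \eqref{offdiagonal}, the entries of $U$ are $O(n/H)$, so $\tr U^2\ll n^2$. Also $\gamma/H\le\tau/2$, so every eigenvalue $\lambda>\tau$ of $T$ satisfies $\lambda\le4(\lambda-\gamma/H)^2/\tau$. Hence
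$$ \tr T_+\le\frac{4\tr U^2}\tau\ll n^3\ell^{12}. $$

Put $Y_p=T_+^{1/2}\Phi_p(-a)$, so that the left side of \eqref{star} is $\|\sum_pY_p\|^2$, and put $\sigma=\ell^{-9}$. The vector $Y_p$ depends only on $a\bmod p$. When this residue is uniform, $Y_p$ has mean zero, and the mean of $\Phi_p(-a)\Phi_p(-a)^{\mathsf T}$ is $1/m$ times an orthogonal projection within $\R^{\Z_p}$. Therefore
$$ \sum_{p\in\PP}\E\|Y_p\|^2\le\frac{\tr T_+}m\ll\ell^{-19}. $$
By \eqref{inner} and the definition of $\PP$, we also have, for every $a$,
$$ \|Y_p\|^2\le\frac1H\sum_{h\in D}\ip{\Phi_p(-a)}{\Phi(h)}^2\le\frac{4P^2/\sqrt n+1}{m^2}\ll\frac{\ell^2}{\sqrt n}. $$
For large $n$, the left sides of both displays are at most $\sigma^2$. It follows that $\sum_p\E\|Y_p\|^k\le\sigma^k$ for every $k\ge2$.

Now expand
$$ \Big\|\sum_pY_p\Big\|^{2r}=\sum_{p_1,\ldots,p_{2r}}\ \prod_{i=1}^r\ip{Y_{p_{2i-1}}}{Y_{p_{2i}}}. $$
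Suppose first that the residues $a\bmod p$ are independent and uniform. A term in which some prime occurs exactly once has mean zero. Group the remaining terms by the partition of $\{1,\ldots,2r\}$ that records which primes are equal, and bound each inner product by the product of the norms. A block of size $k$ then contributes a factor of at most $\sigma^k$. There are at most $(2r)^{2r}$ partitions, so the mean of the sum is at most $(2r\sigma)^{2r}$.

Each of the $m^{2r}$ terms is bounded by $1$ and, as a function of $a$, has period at most $(2P)^{2r}$. By the Chinese remainder theorem, taking $a$ uniform in $[0,N)$ instead changes the mean of the sum by at most $\exp(O(\ell^4))/N$. The mean is therefore at most $2(2r\sigma)^{2r}$. Markov's inequality gives $\|\sum_pY_p\|\le6r\sigma$ with at most $2\cdot9^{-r}N$ exceptions, and $(6r\sigma)^2\le40\ell^{-12}$.
\end{proof}

\begin{lemma}
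\label{independence}
Let $h_1,\ldots,h_k\in[0,N)$ be distinct, with $1\le k\le r$. For $a$ uniform in $[0,N)$, the probability that every $a+h_i$ lies in $S$ is $\theta^k+O(\exp(-\ell^5/2))$.
\end{lemma}
\begin{proof}
We use Brun's pure sieve. For a prime $q\in(y,z]$, let $\nu(q)$ be the number of classes modulo $q$ occupied by the $h_i$. Let $Z$ count those $q$ that divide some $a+h_i$, and let $Z'$ count the successes among independent trials with probabilities $\nu(q)/q$. By the Chinese remainder theorem,
$$ \E\binom Zj=\E\binom{Z'}j+O\Big(\frac{(kz)^j}N\Big). $$
Put $K=\lceil\ell^5\rceil$. Since $(kz)^K=\exp(O(n/\ell))$, these errors sum to $O(N^{-1/2})$ over $j\le K$. Moreover, $\sum_q\nu(q)/q\le2\ell^4$, so $\E\binom{Z'}K\le(2\ell^4)^K/K!\le e^{-K}$. Applying the Bonferroni inequality
$$ \Big|1_{Z=0}-\sum_{j<K}(-1)^j\binom Zj\Big|\le\binom ZK $$
to both $Z$ and $Z'$, we obtain
$$ \Pr(Z=0)=\prod_{y<q\le z}\Big(1-\frac{\nu(q)}q\Big)+O(e^{-K}+N^{-1/2}). $$
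We have $\nu(q)=k$ except at the $O(k^2n)$ primes that divide a nonzero difference $h_i-h_j$. The logarithm of $(1-\nu(q)/q)(1-1/q)^{-k}$ is $O(k/q)$ at those primes and $O(k^2/q^2)$ at the others. The product is therefore $\theta^k(1+O(k^3n/y))$, which suffices.
\end{proof}

\begin{lemma}
\label{sampling}
For all but $O(n^{14}3^{-r}N)$ integers $a\in[0,N)$,
\begin{equation}
\label{dagger}
\tag{\dag}
\sum_{\substack{h\in D\\ a+h\in S}}\ip v{\Phi(h)}^2\le18\,\theta H\,\ip v{(T+\tau I)v}
\qquad\text{for all }v\in\VV.
\end{equation}
\end{lemma}
\begin{proof}
Put $\Psi(h)=\sqrt{r/(\theta H)}\,(T+\tau I)^{-1/2}\Phi(h)$. Then
$$ \|\Psi(h)\|^2\le\frac{2Pr}{\theta H\tau}\ll\frac1\ell
\qquad\text{and}\qquad
\theta\sum_{h\in D}\Psi(h)\Psi(h)^{\mathsf T}\preceq rI. $$
In particular, $\|\Psi(h)\|\le1$. For $\xi\in\{0,1\}^D$, let $W=\sum_h\xi_h\Psi(h)\Psi(h)^{\mathsf T}$.

Suppose first that the $\xi_h$ are independent with mean $\theta$. The matrix Chernoff bound gives $\Pr(\|W\|\ge\lambda)\le\Delta2^{-\lambda}$ for $\lambda\ge6r$, so
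$$ \E\tr W^r\le\Delta\,\E\|W\|^r
\le\Delta\Big((6r)^r+\Delta\int_0^\infty r\lambda^{r-1}2^{-\lambda}\,d\lambda\Big)
\le2\Delta^2(6r)^r. $$

Now take $\xi_h=1_{a+h\in S}$ with $a$ uniform in $[0,N)$. The trace of $W^r$ is a sum of $H^r$ terms
$$ \xi_{h_1}\cdots\xi_{h_r}\,\ip{\Psi(h_1)}{\Psi(h_2)}\cdots\ip{\Psi(h_r)}{\Psi(h_1)}, $$
whose coefficients have absolute value at most $1$. By Lemma~\ref{independence}, its mean differs from the mean in the independent case by $O(H^r\exp(-\ell^5/2))=o(1)$. Since $\|W\|^r\le\tr W^r$, Markov's inequality shows that $\|W\|\le18r$ except with probability at most $3\Delta^23^{-r}$. Multiplying $W\preceq18rI$ on both sides by $(T+\tau I)^{1/2}$ gives \eqref{dagger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inequality}]
Call a pair $(a,D)$ \textit{typical} if both \eqref{star} and \eqref{dagger} hold for it. Since $n^t=\exp(O(\ell^2))$ and $r\ge\ell^3$, the sets $a+D$ arising from atypical pairs together contain
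$$ O(n^t\cdot H\cdot n^{14}3^{-r}N)=O(N/n^2) $$
integers. We discard these sets where they occur in the partition of Lemma~\ref{pieces}. There are also only $O(N/n^2)$ primes up to $z$. So it suffices to count the elements of $X\cap S$ in what remains.

Consider a remaining nonempty piece $A+D$, with accepted part $A+B$. Every pair $(a,D)$ with $a\in A$ is now typical. Put
$$ u=\frac1{|A|}\sum_{a\in A}\Phi(-a),\qquad F(h)=\ip u{\Phi(h)}. $$
Expanding $\|u\|^2$ and applying \eqref{offdiagonal} gives $\|u\|^2\ll P/|A|+n$. The quadratic form of $T_+$ is convex, so \eqref{star} gives $\ip u{T_+u}\le40\ell^{-12}$. Thus
$$ \ip u{(T+\tau I)u}\le\ip u{T_+u}+2\tau\|u\|^2\ll\ell^{-12}+\frac{\tau P}{|A|}. $$
Apply \eqref{dagger} with $v=u$ and sum over $a\in A$:
\begin{equation}
\label{key}
\sum_{a\in A}\ \sum_{\substack{h\in D\\ a+h\in S}}F(h)^2
\ll\theta H\big(|A|\ell^{-12}+\tau P\big)\ll\frac{|A|H}{n\ell}+P^2\ell^4.
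\end{equation}
The number of elements $a+h\in S$ of this piece with $F(h)\le-\frac12$ is at most four times the left side of \eqref{key}.

Suppose instead that $h\in B$ and $F(h)>-\frac12$. Let $\omega(x)$ be the number of primes in $(P,2P]$ that divide $x$. By \eqref{m} and \eqref{inner},
$$ |A|\le2|A|\big(1+F(h)\big)\ll\ell\sum_{a\in A}\omega(a+h). $$
All of the integers $a+h$ here lie in $X$.

We add these two estimates over the pieces. The pieces are disjoint, there are at most $bs$ of them, and their sizes $|A|H$ sum to at most $N$. Hence
\begin{equation}
\label{almost}
\pi(X)\ll\frac N{n\ell}+sP^2\ell^4+\ell\sum_{x\in X}\omega(x).
\end{equation}
Finally, put $j=\lceil\ell\rceil$. The elements of $X$ with $\omega(x)<j$ contribute at most $j\kappa(X)$ to the last sum, and $x=0$ contributes $O(P)$. The others contribute at most
$$ j\sum_{1\le x<N}\binom{\omega(x)}j
\le\frac{jN}{j!}\Big(\sum_{P<p\le2P}\frac1p\Big)^j\le\frac N{(j-1)!}\ll\frac N{n^3}. $$
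Substituting into \eqref{almost} proves the theorem.
\end{proof}

With Corollary~\ref{approximate} and Lemma~\ref{upper}, this completes the proof of Theorem~\ref{main}. For the conditional result we can follow the second example of Section~2 directly.

\begin{proof}[Proof of Theorem~\ref{conditional}]
Fix $0<\eps<\frac12$ and an even integer $k\ge10/\eps$; implied constants may now depend on both. Put $M=\lceil n^{1+\eps}\rceil$. Given a prime $p\le2\log N$, let $Z(a)$ count the primes among $a+p,a+2p,\ldots,a+Mp$, and put
$$ \mu=\frac p{p-1}\cdot\frac M{\log N}\asymp n^\eps. $$

For real $u\in[N/b,N]$, let $Q$ be the largest prime with $\prod_{q\le Q}(1-1/q)\ge1/\log u$. This product equals $(1+O(1/Q))/\log u$, and $Q\ge\sqrt N$ by Mertens' theorem. Choose $a$ uniformly modulo $\prod_{q\le Q}q$, and let $Z_u$ count the $i\in[1,M]$ for which $a+ip$ is coprime to this modulus. If $\mathcal H\subseteq\{p,2p,\ldots,Mp\}$ has $j\le k$ elements, the probability that all of $a+\mathcal H$ is coprime to the modulus is
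$$ \prod_{q\le Q}\Big(1-\frac{|\mathcal H\bmod q|}q\Big)=\frac{\mathfrak S(\mathcal H)}{\log^ju}+O(N^{-1/2}). $$
Expanding the $k$th powers and applying (HL) with $C$ sufficiently large, we get
$$ \sum_{N/b\le a<N}(Z(a)-\mu)^k=\int_{N/b}^N\E(Z_u-\mu)^k\,du+O(N). $$

Both counts vanish when $p\mid a$. That case contributes $\mu^k(N-N/b)/p+O(\mu^k)$ to each side, and we subtract it. Let $R=\prod_{q\le Q,\,q\ne p}q$. Since $p$ is invertible modulo $R$, the variable $Z_u$, conditioned on $p\nmid a$, is distributed as the number of integers coprime to $R$ in a random interval of length $M$. Its mean is $M\varphi(R)/R=\mu+O(1)$. The moment bound for reduced residues now gives
$$ \sum_{\substack{N/b\le a<N\\ p\nmid a}}(Z(a)-\mu)^k\ll N\mu^{k/2}. $$
So only $O(N\mu^{-k/2})=O(N/n^5)$ of these $a$ have $Z(a)=0$. Call them \textit{exceptional}. Over all $p\le2\log N$, there are $O(N/n^4)$ exceptional integers.

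Let $H'\asymp n^{2+\eps}$ be the least power of $b$ exceeding $2(M+1)\log N$. Cut $[N/b,N)$ into blocks $[c,c+H')$ with $H'\mid c$. Then $\gg N/H'$ blocks contain no exceptional integer. Take such a block, and let $B=\{0\le h<H':c+h\text{ is prime}\}$. For each $p\le2\log N$, letting $a$ run through the first $p$ integers of the block shows that $B$ meets every class modulo $p$ other than $-c$. It misses that class because $c>p$.

The product of the primes up to $2\log N$ exceeds $N$, so $B$ determines $c$. The prefixes of these blocks must therefore lead to distinct states, and $f_b(n)\gg N/n^{2+\eps}$. Since $\eps$ was arbitrary, Lemma~\ref{upper} finishes the proof.
\end{proof}

\begin{acknowledgements}
Several ideas above are borrowed. The observation that prefixes sharing a state sift their common suffixes underlies Dubbe's argument \cite{Dubbe}. The estimate for $\|u\|^2$ is a form of Gallagher's larger sieve \cite{Gallagher}, which Elsholtz \cite{Elsholtz} combined with the large sieve to study sumsets in the primes. Replacing the primes by a sifted superset follows the enveloping sieve method, as in \cite{GT}, and Lemma~\ref{sampling} is modeled on Rudelson's sampling theorem \cite{Rudelson}. Lemma~\ref{pieces} is a version of the standard decomposition of read-once programs \cite{Wegener}. The comparison of primes with reduced residues in the last proof follows \cite{MS} and \cite{BFT}.
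\end{acknowledgements}

\end{document}
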